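\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Asymptotically optimal Bell inequalities for $N$-particle entanglement of noisy GHZ states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Bell inequalities that detect genuine $N$-particle entanglement with no assumption on the measurements or on the dimension. For GHZ states mixed with white noise their threshold visibility is below $0.63$ for every $N\geq3$, whereas the best earlier value is $2/\pi$. For large $N$ the threshold tends to $1/2$, which is optimal even for trusted measurements. We also determine the large-$N$ threshold for excluding $k$-separability, $k\geq3$, in Bell tests with projective measurements. It equals $1/[1+(\pi/2)^{k-1}]$.
\end{abstract}

\maketitle

\section{Introduction}

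Since the work of Svetlichny \cite{SVET} it has been known that a Bell inequality can show that all particles of a system take part in its entanglement. The usual benchmark for such tests is the noisy Greenberger-Horne-Zeilinger (GHZ) state
\begin{equation}
\rho(V)=V|GHZ\rangle\langle GHZ|+(1-V)2^{-N}\openone ,
\end{equation}
with $|GHZ\rangle=(|0\ldots0\rangle+|1\ldots1\rangle)/\sqrt2$. Two-setting inequalities reveal its $N$-particle entanglement for $V>1/\sqrt2$ \cite{COLLINS,UFFINK,NKI}. Laskowski and \.Zukowski \cite{LZ} used the rotationally invariant inequalities of Ref.~\cite{ROT}. Their criterion excludes biseparability for $V>1/2$, and $k$-separability for $V>2^{1-k}$. It assumes, however, that the particles are qubits and that the observables are the intended spin components. Criteria of this trusted kind have been developed further \cite{GS,CHEN,WCL}. In particular, G\"uhne and Seevinck \cite{GS} proved that $\rho(V)$ is biseparable if and only if
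\begin{equation}
V\leq\frac{2^{N-1}-1}{2^N-1}.
\label{GSB}
\end{equation}

Device-independent tests, which drop these assumptions, have required much higher visibilities. Bancal {\em et al.} \cite{BGLP} reached $2/3$. P\'al and V\'ertesi \cite{PV} reached $2/\pi\approx0.6366$ for three parties, and the same value holds for all $N$ \cite{FRAME}. To our knowledge it has not been lowered since. The recent witnesses of Ref.~\cite{BBB} need very few settings but tolerate less noise. P\'al and V\'ertesi asked whether an inequality that is not a sum of full correlation functions can go below $2/\pi$ for $N=3$.

Here we answer this question affirmatively for every $N\geq3$. We then show that for large $N$ the threshold $1/2$ of Ref.~\cite{LZ} can be reached with no trust in the devices, and we find the corresponding limit for every $k$.

Let us state the results precisely. A state is $k$-separable if it is a mixture of states each of which factorizes into $k$ groups of particles. The groups may differ from term to term, and $k=2$ is biseparability. A table of outcome probabilities is $k$-separable if it arises from some local measurements on some $k$-separable state of any dimension. Let $V_k(N)$ be the infimum of those $V$ for which finitely many local projective measurements on $\rho(V)$ give a table that is not $k$-separable. We prove that
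\begin{eqnarray}
V_2(3)&<&0.6292,\label{R1}\\
V_2(N)&<&0.6192+0.0231/N\quad(N\geq4),\label{R2}
\end{eqnarray}
and that, for $N\geq250$ and $3\leq k<N$,
\begin{eqnarray}
-2^{-N}\leq V_2(N)-\frac12&\leq&\frac{3\ln^2N}{2N},\label{R3}\\
0\leq V_k(N)-\frac{1}{1+(\pi/2)^{k-1}}&\leq&\frac{3\ln^2N}{N}.\label{R4}
\end{eqnarray}

Our tests have the following elements. Fix an integer $s\geq2$. Each angle $\alpha$ takes the values $\pi l/s$, $l=0,\ldots,s-1$, and a bar denotes the uniform average over all such angles in an expression. Observer $j$ has dichotomic observables $A_j(\alpha)$, $A_j^\pm(\alpha)$ and $A^z_j$. For $\rho(V)$ we shall choose
\begin{eqnarray}
A_j(\alpha)&=&\cos\alpha\,\sigma_x+\sin\alpha\,\sigma_y,\qquad A_j^z=\sigma_z,\nonumber\\
A_j^\pm(\alpha)&=&\sqrt{1-\epsilon^2}\,A_j(\alpha)\pm\epsilon\,\sigma_z .
\label{SET}
\end{eqnarray}
In the derivation of the bounds the observables are arbitrary. We may assume that they square to $1$, since a local dilation to projective measurements preserves $k$-separability. At each $\alpha$ the operators
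\begin{equation}
X_j=\tfrac12(A_j^++A_j^-),\qquad Z_j=\tfrac12(A_j^+-A_j^-)
\end{equation}
then satisfy
\begin{equation}
X_jZ_j+Z_jX_j=0,\qquad X_j^2+Z_j^2=1 .
\label{ANTI}
\end{equation}
For a set $S$ of observers, $\Pi_S^\pm=\prod_{j\in S}(1\pm A_j^z)/2$ projects onto the event that all of them obtain $\pm1$ at the setting $z$.

\section{The Bell inequalities}

In this section we define the Bell expressions and prove the estimates that hold for all states. Separability enters in Sec.~\ref{SEP}.

Let $B_j(\alpha)$ be Hermitian operators of norm at most $1$. In applications they are $A_j(\alpha)$ or $X_j(\alpha)$. Put
\begin{eqnarray}
&&C_j=\overline{e^{i\alpha}B_j(\alpha)},\qquad C_S=\prod_{j\in S}C_j,\nonumber\\
&&M_S(\varphi)=e^{i\varphi}C_S+e^{-i\varphi}C_S^\dagger .
\end{eqnarray}
Thus $M_S(\varphi)$ is the average of $2\cos(\varphi+\sum_{S}\alpha_j)\prod_{S}B_j(\alpha_j)$. This is the Bell operator of Refs.~\cite{ROT,PV}. Let
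\begin{equation}
\gamma=\frac{1}{s\sin(\pi/2s)},
\end{equation}
which decreases from $1/\sqrt2$ to $2/\pi$ as $s$ grows. For nonempty $S$ one has
\begin{eqnarray}
C_SC_S^\dagger+C_S^\dagger C_S&\leq&1,\label{BESSEL}\\
\|M_S(\varphi)\|&\leq&\begin{cases}2\gamma,&|S|=1,\\ 1,&|S|\geq2.\end{cases}\label{NORM}
\end{eqnarray}
These bounds are essentially known \cite{UFFINK,PV,FRAME}, and we include a short proof. Since $\overline{e^{2i\alpha}}=0$,
\[
0\leq\overline{(B_j-e^{-i\alpha}C_j-e^{i\alpha}C_j^\dagger)^2}
=\overline{B_j^2}-C_jC_j^\dagger-C_j^\dagger C_j .
\]
This gives (\ref{BESSEL}), because its left side consists of two of the positive terms of $\prod_S(C_jC_j^\dagger+C_j^\dagger C_j)$. For $|S|\geq2$ write $C_S=ab$, where $a$ and $b$ are the operators $C$ of two disjoint nonempty sets. Positivity of $O^\dagger O$ for $O=a^\dagger\mp e^{i\varphi}b$ gives $\pm M_S\leq aa^\dagger+b^\dagger b$. The same holds with $a$ and $b$ exchanged. Adding the two and using (\ref{BESSEL}) we get $\pm M_S\leq1$. For $|S|=1$ the norm is at most $2\overline{|\cos(\varphi+\alpha)|}$. After the angles are reduced modulo $\pi$ to $[-\pi/2,\pi/2)$, this is the real part of a geometric sum of modulus $2\gamma$.

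The correlations in the $x$-$y$ plane alone cannot lead below $2/\pi$ (see Sec.~\ref{KSEP}). We therefore link them with the $z$ correlations through the tilted settings $A^\pm$. We do this in two ways.

In the first expression one observer at a time uses the tilted settings. Let $j^c$ be the set of all observers other than $j$, and build $M_{j^c}$ from the observables $A_l(\alpha)$. Define $I=\frac1N\sum_jI_j$, where
\begin{equation}
I_j=\overline{\av{X_j(\alpha)M_{j^c}(\alpha)+\lambda Z_j(\alpha)(\Pi^+_{j^c}-\Pi^-_{j^c})}}
\end{equation}
and $\lambda>0$. A single tilted observer appears in Ref.~\cite{BACCARI}, and together with the observable $\Pi^+_{j^c}-\Pi^-_{j^c}$ in Ref.~\cite{BBB}. Here that structure is combined with the averages over angles and over $j$. For $\rho(V)$ and the settings (\ref{SET}) one has $C_l=|0\rangle\langle1|$ and $I=V(\sqrt{1-\epsilon^2}+\lambda\epsilon)$. The choice $\epsilon=\lambda/\sqrt{1+\lambda^2}$ gives
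\begin{equation}
I=V\sqrt{1+\lambda^2}.
\label{IVAL}
\end{equation}

In the second expression most observers use the tilted settings at once. Divide the observers into fixed nonempty sets $L$ and $R$, of sizes $m$ and $n=N-m$. Take $B_j=A_j$ on $L$ and $B_j=X_j$ on $R$. Put $L_\pm=\Pi_L^\pm$, $L_0=1-L_+-L_-$ and $G_\pm=\prod_{j\in R}(1\pm\overline{Z_j})$. We shall use
\begin{eqnarray}
{\cal M}&=&\av{M_{\{1,\ldots,N\}}(0)},\nonumber\\
F&=&\av{L_+G_-+L_-G_+},\\
F_0&=&\av{L_0(G_++G_-)}.\nonumber
\end{eqnarray}
We also need two probabilities for the runs in which everybody measures $A^z$. The first, $Q$, is the probability that the $N$ results are not all equal. The second, $D$, is the probability that they are not all equal and, in addition, the results in $L$ are all equal or one of the two signs occurs at most $N/3$ times. All five quantities are linear in the observed probabilities. For $\rho(V)$ and the settings (\ref{SET}),
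\begin{eqnarray}
{\cal M}&=&V(1-\epsilon^2)^{n/2},\nonumber\\
F&=&V(1-\epsilon)^n+(1-V)2^{1-m},\nonumber\\
F_0&\leq&2(1-V),\qquad Q\leq1-V,\label{VAL}\\
D&\leq&(1-V)(2^{1-m}+2e^{-N/18}).\nonumber
\end{eqnarray}
The last line uses Hoeffding's bound \cite{HOEF}: $N$ fair coins show at most $N/3$ heads with probability at most $e^{-N/18}$.

For $1/n\ll\epsilon\ll1/\sqrt n$ and large $m$, the tilt hardly affects $\cal M$, and yet $F$ is small. The following estimate shows what a small $F$ implies for unknown devices.

{\em Let $K=\overline{c(\alpha_1,\ldots,\alpha_N)\prod_jB_j(\alpha_j)}$, where $c$ is real and $|c|\leq1$. For any pure state, with $p_\mu=\av{L_\mu}$,}
\begin{equation}
\av{K}\leq\|K\|\,(2\sqrt{p_+p_-}+p_0)+F+2\sqrt{FF_0}.
\label{KEY}
\end{equation}

To prove it, note that each of the four operators $1\pm Z_j\pm X_j$ equals $1\pm A_j^+$ or $1\pm A_j^-$, and so is positive. Hence $\pm B_j\leq1+Z_j$ and $\pm B_j\leq1-Z_j$ on $R$, while $\pm B_j\leq1$ on $L$. Such relations can be multiplied. If $\pm b\leq g$ and $\pm b'\leq g'$ on different particles, then
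\[
2(gg'\pm bb')=(g+b)(g'\pm b')+(g-b)(g'\mp b')\geq0 .
\]
Multiplying over all observers and averaging over the angles we obtain
\begin{equation}
\pm K\leq G_+,\qquad\pm K\leq G_- .
\label{DOM}
\end{equation}
Let $G$ be $G_+$ or $G_-$, and let $\delta>0$. Apply $K\leq G$ to the vector $u/\sqrt\delta+\sqrt\delta\,v$ and $-K\leq G$ to $u/\sqrt\delta-\sqrt\delta\,v$. The sum gives
\begin{equation}
2\,{\rm Re}\av{u|K|v}\leq\delta^{-1}\av{u|G|u}+\delta\av{v|G|v}.
\label{OFF}
\end{equation}
Now split the state into the components $\psi_\mu=L_\mu\psi$, $\mu=+,-,0$, and expand $\av K=\sum_{\mu\nu}\av{\psi_\mu|K|\psi_\nu}$. The terms $+-$, $-+$ and $00$ sum to at most $\|K\|(2\sqrt{p_+p_-}+p_0)$. In the remaining terms use $G_-$ where $\psi_+$ occurs and $G_+$ where $\psi_-$ occurs. The operators $L_\mu$ and $G_\pm$ act on different particles, so $\av{\psi_\mu|G_\pm|\psi_\mu}=\av{L_\mu G_\pm}$. By (\ref{DOM}) the terms $++$ and $--$ sum to at most $F$. By (\ref{OFF}) the four terms with exactly one index $0$ sum to at most $F/\delta+\delta F_0$. The infimum over $\delta$ gives (\ref{KEY}).

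\section{Partial separability}
\label{SEP}

We now bound both expressions for partially separable states. In each inequality the left side is linear in the state and the right side is concave. It is therefore enough to consider pure states that factorize with respect to one partition.

\subsection{Biseparability}

We begin with $I$. Define
\begin{eqnarray}
f(x)&=&\begin{cases}\lambda,&0\leq x\leq\lambda^2/2,\\ x/\sqrt{x-\lambda^2/4},&x\geq\lambda^2/2,\end{cases}\\
h&=&\max_\varphi\ \overline{\max\{|\cos(\alpha+\varphi)|,\lambda\}} .
\end{eqnarray}
The function $f$ is nondecreasing and continuously differentiable.

{\em Let $N\geq4$ and $\lambda>0$, or let $N=3$ and $\lambda=0.56\gamma$. Every biseparable table of probabilities satisfies}
\begin{equation}
I\leq f(\gamma^2)+\frac1N\max\{h-f(\gamma^2),0\}.
\label{BELL1}
\end{equation}

Take a state that factorizes across a cut, and fix $j$. Let $S$ be the group that does not contain $j$, and let $T$ be the other group with $j$ removed. Write $\av{C_S}=ge^{i\varphi}$ with $g\geq0$, and $q_\pm=\av{\Pi_S^\pm}$. Then $q_++q_-\leq1$. By (\ref{NORM}), $g\leq\gamma$ always, and $g\leq1/2$ if $|S|\geq2$.

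If $T$ is empty, then $g\leq1/2$ and
\[
I_j=\overline{2g\cos(\alpha+\varphi)\av{X_j}+\lambda(q_+-q_-)\av{Z_j}}\leq h,
\]
because $|\av{X_j}|+|\av{Z_j}|=\max_\pm|\av{A_j^\pm}|\leq1$. For a given cut this case occurs for at most one $j$. It remains to show that $I_j\leq f(\gamma^2)$ when $T$ is not empty.

In that case $I_j=\overline{\av{H(\alpha)}}$, where
\begin{equation}
H=X_jU+\lambda Z_j(q_+\Pi_T^+-q_-\Pi_T^-)
\end{equation}
and $U=gM_T(\alpha+\varphi)$. We have $\pm Z_j\Pi_T^\pm\leq(|Z_j|\pm Z_j)/2$. The right sides are positive and $q_-\leq1-q_+$, so
\[
H\leq\tfrac\lambda2|Z_j|+Y,\qquad Y=X_jU+\lambda(q_+-\tfrac12)Z_j .
\]
By (\ref{ANTI}), $Y^2=(1-Z_j^2)U^2+\lambda^2(q_+-\frac12)^2Z_j^2$. The operators $Z_j$ and $U$ commute, and $Y\leq|Y|$. Therefore
\begin{equation}
H\leq\tfrac\lambda2|Z_j|+\sqrt{(1-Z_j^2)U^2+\tfrac{\lambda^2}4Z_j^2}\leq f(U^2).
\label{HF}
\end{equation}
To check the last step, replace $|Z_j|$ by a number $z\in[0,1]$ and $U^2$ by $x>0$. The middle expression becomes a number $t$ with
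\[
t^2=x+\lambda tz-xz^2\leq x+\lambda^2t^2/(4x).
\]
This gives $t\leq f(x)$ for $x\geq\lambda^2/2$. As $t$ is nondecreasing in $x$, it also gives $t\leq\lambda$ for $0\leq x\leq\lambda^2/2$.

For $N\geq4$ at least one of $S$ and $T$ has two or more members. Then (\ref{NORM}) gives $\|U\|\leq\gamma$, and hence $I_j\leq f(\gamma^2)$.

For $N=3$ we use instead
\[
\overline{U^2}=g^2(C_TC_T^\dagger+C_T^\dagger C_T)\leq\gamma^2 .
\]
Let $\ell$ be the tangent to $f$ at $\gamma^2$. For $x>\lambda^2/2$ one has $f''=\frac14(\lambda^2-x)(x-\lambda^2/4)^{-5/2}$. So $f$ is convex on $[0,\lambda^2]$ and concave on $[\lambda^2,\infty)$. Since $\gamma>\lambda$, we have $f\leq\ell$ on the second interval. Moreover,
\[
\ell(0)=\frac{\gamma^4}{2(\gamma^2-\lambda^2/4)^{3/2}}=\frac{\gamma}{2(0.96)^3}>0.56\gamma=f(0).
\]
Thus $f\leq\ell$ at both ends of the first interval, and by convexity inside it. Now (\ref{HF}) gives $I_j\leq\ell(\av{\overline{U^2}})\leq f(\gamma^2)$. This proves (\ref{BELL1}).

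As $s\to\infty$ we have $\gamma\to2/\pi$, and the average in $h$ tends to an integral, uniformly in $\varphi$. For $\lambda\leq1$,
\[
h\to\tfrac2\pi\big(\sqrt{1-\lambda^2}+\lambda\arcsin\lambda\big).
\]
For $N=3$ the limiting values obey $f(\gamma^2)<0.66315$, $h<0.67753$ and $\sqrt{1+\lambda^2}>1.06164$. For $N\geq4$ we take $\lambda=1/2$, and they obey $f(\gamma^2)<0.69224$, $h<0.71800$ and $\sqrt{1+\lambda^2}>1.11803$. Comparison of (\ref{IVAL}) with (\ref{BELL1}) at a sufficiently large finite $s$ gives (\ref{R1}) and (\ref{R2}).

We turn to the second expression.

{\em For $N\geq3$ every biseparable table of probabilities satisfies}
\begin{equation}
{\cal M}\leq Q+3\sqrt D+2F+4\sqrt{FF_0}.
\label{BELL2}
\end{equation}

The first steps of the proof apply to a pure state that factorizes into any number $k\geq2$ of groups $S_1,\ldots,S_k$. Choose phases $\varphi_r$ with $e^{i\varphi_r}\av{C_{S_r}}\geq0$, and put $K=\prod_r\frac12M_{S_r}(\varphi_r)$. Then
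\begin{equation}
{\cal M}=2\,{\rm Re}\prod_r\av{C_{S_r}}\leq2\prod_r|\av{C_{S_r}}|=2\av K .
\label{MK}
\end{equation}
The operator $K$ has the form required in (\ref{KEY}), with $c$ a product of cosines.

Next we estimate the probabilities in (\ref{KEY}). Clearly $p_0\leq Q$. Let $P_\pm$ be the probability that all $N$ results of the $z$ measurements are $\pm1$. Then $p_\pm=P_\pm+D_\pm$, with $D_\pm\geq0$ and $D_++D_-\leq D$. Hence
\[
p_+p_-=P_+P_-+D_+p_-+P_+D_-\leq P_+P_-+D .
\]
Let $S_1$ be a smallest group. Let $w_\pm$ be the probability of the results $\pm1$ throughout $S_1$ and $\mp1$ everywhere else, and put $w=w_++w_-$. The results in $S_1$ are independent of the others, so $P_+P_-=w_+w_-\leq w^2/4$. Thus $2\sqrt{p_+p_-}\leq w+2\sqrt D$, and
\begin{equation}
{\cal M}\leq2\|K\|(Q+w+2\sqrt D)+2F+4\sqrt{FF_0}.
\label{MASTER}
\end{equation}
By the definitions of $Q$ and $D$, we have $w\leq Q$ always, and $w\leq D\leq\sqrt D$ if $|S_1|\leq N/3$.

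Now let $k=2$. If $|S_1|\geq2$, then $2\|K\|\leq1/2$ by (\ref{NORM}), and we use $w\leq Q$. If $|S_1|=1$, then $2\|K\|\leq\gamma<1$, and we use $w\leq\sqrt D$. In both cases (\ref{MASTER}) implies (\ref{BELL2}).

The bound does not depend on $s$. One can take $s=2$, so that at most five settings per observer are needed. Replacing the square roots by their tangents turns (\ref{BELL2}) into a family of linear Bell inequalities.

To find the threshold, let $N\geq250$ and choose
\begin{equation}
m=\lceil2\log_2N\rceil+1,\qquad\epsilon=\frac{2\ln N}{n}.
\end{equation}
Then $n\geq0.9N$, and each of $2^{1-m}$, $(1-\epsilon)^n$ and $2e^{-N/18}$ is at most $N^{-2}$. By (\ref{VAL}), $F\leq N^{-2}$, $F_0\leq2$ and $D\leq2N^{-2}$. The last three terms of (\ref{BELL2}) therefore sum to at most $7\sqrt2/N+2/N^2<10/N$. Also ${\cal M}\geq V-n\epsilon^2/2=V-2\ln^2N/n$. Since $\ln^2N>30$,
\begin{equation}
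{\cal M}-3\sqrt D-2F-4\sqrt{FF_0}\geq V-\frac{3\ln^2N}{N}.
\label{ASY}
\end{equation}
As $Q\leq1-V$, the inequality (\ref{BELL2}) is violated whenever $2V>1+3\ln^2N/N$. This is the upper bound in (\ref{R3}). The lower bound follows from (\ref{GSB}).

At a given $N$ it is better to insert (\ref{VAL}) directly. For example, take $N=200$, $m=18$, $\epsilon=0.045$ and $V=0.58$. Then ${\cal M}>0.482$, while the right side of (\ref{BELL2}) is below $0.476$.

\subsection{Other partial separabilities}
\label{KSEP}

{\em For $3\leq k<N$ every $k$-separable table of probabilities satisfies}
\begin{equation}
{\cal M}\leq\gamma^{k-1}Q+3\sqrt D+2F+4\sqrt{FF_0}.
\label{BELL3}
\end{equation}

Indeed, at least one group has two or more members, so (\ref{NORM}) gives $2\|K\|\leq\gamma^{k-1}$. The smallest group has at most $N/3$ members, so $w\leq\sqrt D$. The claim follows from (\ref{MASTER}).

By (\ref{ASY}), for $N\geq250$ the state $\rho(V)$ violates (\ref{BELL3}) if
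\[
(1+\gamma^{k-1})V>\gamma^{k-1}+3\ln^2N/N .
\]
Letting $s$ grow we obtain the upper bound in (\ref{R4}). The lower bound is the following statement.

{\em Let $2\leq k<N$ and $V\leq1/[1+(\pi/2)^{k-1}]$. Then all local projective measurements on $\rho(V)$ give $k$-separable tables.}

Let observer $j$ measure along the direction with polar angle $\vartheta_j$ and azimuth $\phi_j$. The probability of the results $a_j=\pm1$ is
\begin{equation}
VP_{cl}(a_1,\ldots,a_N)+\frac{1-V}{2^N}\Big[1+v\,{\cal E}\prod_ja_j\Big].
\label{SPLIT}
\end{equation}
Here $P_{cl}$ comes from the equal mixture of $|0\ldots0\rangle$ and $|1\ldots1\rangle$, which is fully separable, and
\[
v=\frac V{1-V}\leq\Big(\frac2\pi\Big)^{k-1},\quad{\cal E}=\cos\Big(\sum_j\phi_j\Big)\prod_j\sin\vartheta_j .
\]
It suffices to reproduce $2^{-N}[1+v{\cal E}\prod_ja_j]$ for $v=(2/\pi)^{k-1}$. Smaller $v$ are obtained by admixing random results. We use a planar, $k$-group variant of the model of Ref.~\cite{BGLP}. For three parties the value $2/\pi$ was noted in Ref.~\cite{PV}.

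The source draws independent uniform angles $\chi_1,\ldots,\chi_{k-1}$. Observer $j<k$ computes the sign of $\cos(\phi_j-\chi_j)$. The other observers share the state $(|0\ldots0\rangle+e^{-i\chi}|1\ldots1\rangle)/\sqrt2$, with $\chi=\sum_{j<k}\chi_j$, and measure $\cos\phi_j\,\sigma_x+\sin\phi_j\,\sigma_y$. The product of their results has mean $\cos(\chi+\sum_{j\geq k}\phi_j)$. Since
\[
\int_0^{2\pi}\frac{{\rm d}\chi_j}{2\pi}\,e^{i\chi_j}\,{\rm sgn}\cos(\phi_j-\chi_j)=\frac2\pi e^{i\phi_j},
\]
the product of all $N$ signs has mean $(2/\pi)^{k-1}\cos\sum_j\phi_j$. Each observer now multiplies the result by an independent random sign of mean $\sin\vartheta_j$. The full correlation function becomes $v{\cal E}$. Finally, the results are multiplied by shared signs, drawn uniformly from the strings with product $+1$. This keeps the full correlation function and removes all correlations of lower order. The model is $k$-separable and gives the required distribution, which completes the proof of (\ref{R4}).

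The same model reproduces all measurements on $\rho(V)$ in the $x$-$y$ plane up to $V=(2/\pi)^{k-1}$. This is the exact threshold for planar tests, because (\ref{NORM}) and (\ref{MK}) with $B_j=A_j$ for all $j$ give ${\cal M}\leq\gamma^{k-1}$, a bound known for $s=2$ from Ref.~\cite{NKI}. For large $N$ the inequality (\ref{BELL3}) lowers the threshold from $0.405$ to $0.288$ for $k=3$, and from $0.258$ to $0.205$ for $k=4$.

\section{Discussion}

The value $2/\pi$ is due to the cuts that isolate a single observer. For all other cuts the planar bound is already $1/2$. An isolated observer cannot follow the $z$ results of a group that is in a coherent superposition of $|0\ldots0\rangle$ and $|1\ldots1\rangle$. This produces strings with one dissenting result, which white noise almost never gives for large $N$. Untrusted devices could conceal these strings by reporting $z$ results unrelated to the superposition. The estimate (\ref{KEY}) shows that many slightly tilted measurements prevent this.

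As a consequence, the threshold $1/2$ of Ref.~\cite{LZ} holds for large $N$ with no assumption on the devices. The situation for $k\geq3$ is different. There $1/[1+(\pi/2)^{k-1}]>2^{1-k}$, so no Bell test with projective measurements on single copies of $\rho(V)$ reaches the thresholds of Ref.~\cite{LZ}. For fixed $k$, the inequality (\ref{BELL3}) is asymptotically the best such test.

We have proved optimality only in the limit of large $N$. For three qubits, the model of Ref.~\cite{BGLP} and our bound leave $1/2\leq V_2(3)<0.6292$. We have also assumed that the probabilities are known exactly. The quantities $F$ and $F_0$ give large weights to rare events, so an experiment based on (\ref{BELL2}) would need a separate statistical analysis. Finally, the trusted threshold (\ref{GSB}) approaches $1/2$ exponentially fast, and we do not know whether $V_2(N)$ does so too.

\end{document}
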